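\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\OC}{\mathcal{O}\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Spf}{{\rm Spf}}
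\newcommand{\End}{{\rm End}}

\begin{document}

\title{On the level of $p$-adic local systems and good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Litt proved that an arithmetic $p$-adic local system on a variety $X$ is unipotent if it is trivial modulo $p^N$, for a constant $N$ depending on $X$. We show that for curves with good or semistable reduction over a $p$-adic field $K$ there is an explicit constant depending only on the different of $K$, the only exceptions being local systems whose semisimplification comes from the special fibre. For good reduction over an unramified field, triviality modulo $p$ (modulo $4$ if $p=2$) suffices, and this is optimal. As a corollary, a smooth projective family with such a level structure has trivial monodromy, whatever the dimensions of the base and of the fibres.
\end{abstract}

\maketitle

\section*{Introduction}
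A family of algebraic varieties with a large level structure has difficulty moving. For abelian schemes over a complex curve this was made precise by Nadel \cite{Nad}, Noguchi \cite{Nog}, and Hwang and To \cite{HT}, with bounds that grow with the dimension of the fibres. Litt \cite{L1} found a bound that does not. He calls a $p$-adic representation of the geometric fundamental group of a variety $X$ \emph{arithmetic} if it is a subquotient of one that extends to the fundamental group of $X$ over a finite extension of the ground field. For $X$ normal over a finitely generated field of characteristic zero, he proves that there is a constant $N(X,p)$ such that every arithmetic representation which is trivial modulo $p^{N(X,p)}$ is unipotent. Variants and other proofs are given in \cite{L2} and by Kadets and Litt \cite{KL}.

In these works the constant is extracted from the action of a well chosen Galois element on the fundamental group. It is explicit for punctured projective lines, but in general it depends on the Galois representation $H^1(X_{\bar{K}},\Z_p)$, and its uniformity in $X$ is left open. Some hypothesis is needed, because every local system becomes trivial modulo $p^N$ on a finite cover.

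We solve the uniformity problem for curves with good or semistable reduction over a given finite extension $K$ of $\Q_p$. Let $\delta$ be the valuation of the different of $K$, normalized by $v(p)=1$; in the semistable case, add the valuation of a uniformizer. Our main theorem (Theorem \ref{thm-main}) says that if an arithmetic representation is trivial modulo $p^N$ with
$$
N\geq \delta+\frac{2}{p-1},
$$
then its semisimplification factors through the fundamental group of the proper special fibre. Neither the genus, nor the number of punctures, nor the rank enters. The representations coming from the special fibre are true exceptions to unipotence, as Shimura curves show. For $\Z_p$-coefficients and good reduction over an unramified field, the condition is triviality modulo $p$, or modulo $4$ if $p=2$, as in Minkowski's lemma, and it cannot be weakened. In rank at most $p$ it is enough that $N>\delta+\frac{1}{p-1}$, and for $\delta=0$ this threshold is sharp for every $p$.

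Our main tool is the $p$-adic Simpson correspondence of Faltings \cite{F} (see also \cite{AGT}), in the form given by Liu and Zhu \cite{LZ} and by Diao, Lan, Liu and Zhu \cite{DLLZ2}. We play two properties of the Higgs bundle against each other. A large level forces the underlying vector bundle to have trivial reduction, while arithmeticity splits this bundle into summands that are shifted by the Higgs field. For an irreducible representation, both can hold only if the Higgs field vanishes. The first property goes back to Faltings' theory of small representations. The splitting comes from the Sen endomorphism studied by Shimizu \cite{Shi}, and Petrov \cite{P} already combined it with the primitive comparison theorem in order to exploit irreducibility. For the relation between bundles with trivial reduction and representations, see Deninger and Werner \cite{DW} and W\"urthen \cite{W}.

Section \ref{section-descent} contains a descent statement of Tate--Sen type with the constant that we need. In Section \ref{section-Higgs} we recall the Higgs bundle of an arithmetic representation, and in Section \ref{section-frames} we show that its reduction is trivial; this is where the different appears. The main theorem is proved in Section \ref{section-main}, which ends with examples on sharpness.

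In Section \ref{section-application} we deduce that a smooth projective family satisfying the level condition has trivial monodromy, over a base of any dimension with good reduction (Theorem \ref{thm-families}). For instance, if the ramification index of $K$ is less than $p-1$, every abelian scheme with constant $p$-torsion over such a base is constant (Corollary \ref{corollary-abelian}). For hyperbolic curves of a fixed type over number fields of bounded degree, the level of a family with non-trivial monodromy divides a fixed integer times the product of the primes of bad reduction (Corollary \ref{corollary-uniform}). We do not obtain a bound in terms of the genus or the gonality alone, free of the field of definition.

\section{Descent for cocycles close to the identity}\label{section-descent}

Let $C$ be the completion of an algebraic closure of $\Q_p$, with valuation $v$ normalized by $v(p)=1$, ring of integers $\OO_C$, and maximal ideal $\mf{m}$. We fix a homomorphism $\Q\to C^*$, $a\mapsto p^a$, sending $1$ to $p$. All exponents are rational numbers.

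\subsection{}\label{subsection-setup-descent}
Let $S$ be a $p$-adically complete and $p$-torsion free $\OO_C$-algebra with an automorphism $\gamma$, and let $S_0$ be a subalgebra on which $\gamma$ is the identity. We suppose that there is a decomposition $S=S_0\oplus M$ of $S_0[\gamma]$-modules such that
\begin{equation}\label{equation-gamma-on-M}
\text{$\gamma-1$ is injective on $M$,}\qquad p^{\frac{1}{p-1}}M\subset (\gamma-1)M.
\end{equation}
We fix $a>\frac{1}{p-1}$ and set $\eta:=a-\frac{1}{p-1}$. The next proof is the usual successive approximation (cf.~\cite{Sen,F}).

\begin{proposition}\label{proposition-descent}
For every $A_0\in 1+p^a\Mat_r(S)$ there is $G\in 1+p^{\eta}\Mat_r(S)$ such that
$$
G^{-1}A_0\,\gamma(G)\in 1+p^a\Mat_r(S_0).
$$
\begin{proof}
Suppose that $A_k=1+B+Z$ with $B\in p^a\Mat_r(S_0)$ and $Z\in p^{a+k\eta}\Mat_r(M)$; this holds for $k=0$. By \eqref{equation-gamma-on-M} there is $Y_k\in p^{(k+1)\eta}\Mat_r(M)$ with $\gamma(Y_k)=Y_k-Z$. We set
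$$
A_{k+1}:=(1+Y_k)^{-1}A_k\,\gamma(1+Y_k)=(1+Y_k)^{-1}(1+B+Z)(1+Y_k-Z).
$$
Multiplying out gives
$$
A_{k+1}-(1+B)=(1+Y_k)^{-1}(BY_k-Y_kB-BZ+ZY_k-Z^2),
$$
and the right hand side is divisible by $p^{a+(k+1)\eta}$. Thus $A_{k+1}$ has the required shape, and we can take $G=(1+Y_0)(1+Y_1)\cdots$.
\end{proof}
\end{proposition}

We extend $\gamma$ to the polynomial ring $S[1/p][V]$ by $\gamma(V)=V+1$.

\begin{proposition}\label{proposition-solutions}
Let $A\in 1+p^a\Mat_r(S_0)$, and let $H$ be the $S_0[1/p]$-module of column vectors $P\in S[1/p][V]^r$ satisfying $A\,\gamma(P)=P$.
\begin{enumerate}
\item The map $P\mapsto P(0)$ embeds $H$ into $S_0[1/p]^r$, and each $P(0)$ is killed by a power of $A-1$.
\item If $A$ is unipotent, the columns of $\exp(-V\log A)$ form a basis of $H$.
\end{enumerate}
\begin{proof}
The $M$-component of $P\in H$ satisfies the same equation as $P$. Its leading coefficient $z$ therefore satisfies $(\gamma-1)z=-(A-1)\gamma(z)$. If $z\in p^cM^r$, then $(\gamma-1)z\in p^{c+a}M^r$, hence $z\in p^{c+\eta}M^r$ by \eqref{equation-gamma-on-M}. It follows that $z=0$, so that $P$ has coefficients in $S_0[1/p]$.

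The equation now reads $P(V+1)=A^{-1}P(V)$. Thus $P(n)=A^{-n}P(0)$ for all $n\in\Z$, which shows that $P(0)$ determines $P$. Moreover $A^{-1}-1$ acts on $P$ as the difference operator, which lowers the degree. This proves (1). For (2), note that $\exp(-V\log A)$ solves the equation and is the identity for $V=0$.
\end{proof}
\end{proposition}

\section{Higgs bundles for semistable curves}\label{section-Higgs}

\subsection{}\label{subsection-setup}
Let $K\subset C$ be a finite extension of $\Q_p$, with residue field $k$, uniformizer $\varpi$, ramification index $e$, and different $\mf{d}$ over $\Q_p$. Let $\mc{X}$ be a flat projective curve over $\OO_K$ whose generic fibre $\bar{X}$ is smooth and geometrically connected, and whose geometric special fibre $\mc{X}_{\bar{k}}$ is reduced with at worst nodes. Let $\mc{D}$ be a possibly empty divisor in the smooth locus of $\mc{X}$ that is finite \'etale over $\OO_K$. We write $D=\mc{D}_K$, $X=\bar{X}\setminus D$ and $\pi=\pi_1(X_{\bar{K}})$, and we set
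$$
\delta:=\begin{cases} v(\mf{d}) & \text{if $\mc{X}$ is smooth,}\\ v(\mf{d})+\frac{1}{e} & \text{otherwise,}\end{cases}
\qquad\qquad \kappa:=\delta+\frac{1}{p-1}.
$$

\begin{definition}\label{definition-level}
Let $E\subset\bar{K}$ be a finite extension of $\Q_p$, and let $\rho:\pi\to\GL_r(\OO_E)$ be continuous. We say that $\rho$ has \emph{level} $N$ if the entries of $\rho(\sigma)-1$ have valuation at least $N$ for all $\sigma\in\pi$. Following \cite{L1}, we call $\rho$ \emph{arithmetic} if $\rho\otimes E$ is a subquotient of the restriction of a continuous representation of $\pi_1(X_{K'})$, for some finite extension $K'/K$.
\end{definition}

We will enlarge $E$ freely. A representation that is arithmetic for a model of $X$ over a finitely generated subfield of $K$ is arithmetic in our sense. The field $K'$ is arbitrary, and $\delta$ always refers to $K$. If $N>\frac{1}{p-1}$, the group of matrices congruent to $1$ modulo $p^N$ is a pro-$p$ group, and it is torsion free because the logarithm is injective on it.

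\begin{lemma}\label{lemma-extension}
Let $\rho$ have level $N$.
\begin{enumerate}
\item If $\rho$ is arithmetic, then each absolutely irreducible constituent of $\rho$ has a lattice of level $N$, and its isomorphism class is fixed by an open subgroup of $G_K$.
\item Suppose that $\rho$ is absolutely irreducible and that its isomorphism class is fixed by an open subgroup of $G_K$. Then there are a finite extension $K'/K$, a point $x\in X(K')$, and an extension of $\rho$ to $\pi_1(X_{K'},\bar{x})=\pi\rtimes G_{K'}$ that is congruent to $1$ modulo $p^N$ and has trivial determinant on $G_{K'}$.
\end{enumerate}
\begin{proof}
For (1), intersect a Jordan--H\"older filtration with $\OO_E^r$ and take the graded pieces. The group $G_{K'}$ permutes the finitely many constituents of the ambient representation, and the stabilizers are closed, as one sees on traces.

For (2), choose $K'$ such that $G_{K'}$ fixes the class of $\rho$ and $X(K')\neq\emptyset$. Since $\rho(\pi)$ spans $\Mat_r(E)$, the rule $\rho(\sigma)\mapsto\rho(g\sigma g^{-1})$ defines a continuous homomorphism $G_{K'}\to{\rm PGL}_r(E)$. The map $\SL_r(E)\to{\rm PGL}_r(E)$ restricts to an isomorphism between small open subgroups. After enlarging $K'$, we can therefore lift to a homomorphism $G_{K'}\to\SL_r(\OO_E)$ that is congruent to $1$ modulo $p^N$.
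\end{proof}
\end{lemma}

\subsection{Charts}\label{subsection-charts}
Let $\mf{X}$ be the $p$-adic completion of $\mc{X}$. A \emph{chart} is an affine formal scheme $\mf{U}=\Spf(R)$, \'etale over $\mf{X}$, together with an \'etale map to $\Spf(R^{\square})$, where either
\begin{itemize}
\item[(a)] $R^{\square}=\OO_K\langle T\rangle$, and $T$ is an equation for $\mc{D}$ on $\mf{U}$ (possibly a unit), or
\item[(b)] $R^{\square}=\OO_K\langle T,T'\rangle/(TT'-\varpi^m)$ with $m\geq 1$, and $\mf{U}$ does not meet $\mc{D}$.
\end{itemize}
We fix a finite covering of $\mf{X}$ by charts, all of type (a) if $\mc{X}$ is smooth. We write $R_C=R\widehat{\otimes}_{\OO_K}\OO_C$, and $U$ for the generic fibre of $\Spf(R_C)$. In both cases $d\log T$ generates $\Omega^1(\log D)$ on $U$.

We regard $\bar{X}_C$ as an adic space with the logarithmic structure given by $D$, and work on its pro-Kummer \'etale site \cite{DLLZ1}, with completed structure sheaves $\hO^+\subset\hO$. Away from $D$ this is the pro-\'etale site of \cite{Sch}.

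Fix compatible primitive roots of unity $\zeta_n$ and compatible roots of $\varpi$. Adjoining $T^{1/n}$ for all $n$ gives an affinoid perfectoid Galois cover $U_{\infty}\to U$. Its group is topologically generated by $\gamma:T^{1/n}\mapsto\zeta_nT^{1/n}$. We have
$$
R_{\infty}:=\hO^+(U_{\infty})=R_C\widehat{\otimes}_{R_C^{\square}}R^{\square}_{\infty},
$$
where $R^{\square}_{\infty}$ has the topological $\OO_C$-basis $T^q$, $q\in\Q_{\geq0}$, to which one adds $T'^q$, $q\in\Q_{>0}$, in case (b). Separating the integral exponents from the others, we get $R_{\infty}=R_C\oplus M$. Here $M$ is a completed direct sum of $R_C$-modules on which $\gamma$ acts by roots of unity $\zeta\neq1$. As $v(\zeta-1)\leq\frac{1}{p-1}$, we are in the situation of Section \ref{subsection-setup-descent}.

\subsection{}\label{subsection-facts}
We will use the following three facts.

\subsubsection{}\label{fact-almost}
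For every $a>0$, the group $H^1(U_{\infty},\hO^+/p^a)$ is killed by $\mf{m}$ (\cite[Lemma~4.10]{Sch}, \cite[Theorem~5.4.3]{DLLZ1}).

\subsubsection{}\label{fact-primitive}
If $Y\to\bar{X}_C$ is a connected finite Kummer \'etale cover, then the kernel and the cokernel of $\OO_C/p\to H^0(Y,\hO^+/p)$ are killed by $\mf{m}$ (\cite[Theorem~5.1]{Sch}, \cite[Theorem~6.2.1]{DLLZ1}). Let $\tilde{X}$ be an inverse limit of such covers. Passing to the limit, we get $\hO^+(\tilde{X})\subset p^{-1/2}\OO_C+p^{1/2}\hO^+(\tilde{X})$, and iteration yields
\begin{equation}\label{equation-constants}
H^0(\tilde{X},\hO)=C.
\end{equation}

\subsubsection{}\label{fact-OC}
Let $\OC={\rm gr}^0\OO\mathbb{B}_{{\rm dR},\log}$, with its $\hO$-linear derivation $\Theta:\OC\to\OC\otimes\Omega^1(\log D)(-1)$, and let $t\in B_{\rm dR}^+$ be the period attached to $(\zeta_{p^n})_n$. Let $f$ be a local function defined over $K$ and invertible outside $D$. Together with a system $f^{\flat}$ of $p$-power roots, it defines a section
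$$
V_f:=t^{-1}\log([f^{\flat}]/f)
$$
of $\OC$. We have $V_{fg}=V_f+V_g$ and $\Theta(V_f)=-t^{-1}d\log f$. If $d\log f$ generates $\Omega^1(\log D)$, then $\OC$ is the polynomial ring $\hO[V_f]$ (\cite[\S6]{Sch}, \cite[\S2.3]{DLLZ2}). In particular $\ker(\Theta)=\hO$, and $\OC(U_{\infty})=R_{\infty}[1/p][V_T]$ with $\gamma(V_T)=V_T+1$.

\subsection{}\label{subsection-Higgs}
A representation $\rho$ as in Definition \ref{definition-level} defines a Kummer \'etale $\OO_E$-local system $\LL$ on $\bar{X}_C$. Let $\nu$ be the projection to the \'etale site of $\bar{X}_C$, and set
$$
\mc{L}:=\LL\otimes_{\OO_E}\hO^+,\qquad \HH=\HH(\rho):=\nu_*(\LL\otimes_{\OO_E}\OC).
$$
The derivation $\Theta$ induces $\theta:\HH\to\HH\otimes\Omega^1(\log D)(-1)$. The pair $(\HH,\theta)$ is an additive functor of $\rho\otimes E$.

Suppose that $\rho$ extends to $\pi_1(X_{K'})$, with $E\subset K'$. By \cite[Theorem~2.1]{LZ} and \cite[Theorem~3.2.4]{DLLZ2}, $\HH$ is then a vector bundle of rank $r$ with a continuous semilinear action of $G_{K'}$, and $\theta$ is equivariant and nilpotent. These references treat $\Q_p$-coefficients, and our case is a direct summand of theirs. By GAGA, $\HH$ is algebraic.

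\begin{lemma}[cf.~\cite{Shi,P}]\label{lemma-Sen}
There is an endomorphism $\phi$ of the vector bundle $\HH$ with the following properties.
\begin{enumerate}
\item One of the non-zero generalized eigenbundles of $\phi$ is killed by $\theta$.
\item For $x\in X(K')$, $\phi$ induces the Sen operator of the fibre $\HH_x$.
\item If $\phi=0$, then $\HH$ is generated by $G_{K'}$-invariant sections over a non-empty Zariski open subset defined over $K$.
\end{enumerate}
\begin{proof}
Recall from \cite{Sen} that a finite dimensional continuous semilinear $C$-representation of $G_{K'}$ has a functorial endomorphism, its Sen operator. It obeys the Leibniz rule for tensor products, it is multiplication by $n$ on $C(n)$, and it vanishes if and only if the representation has an invariant basis.

Fix a very ample $\OO(1)$ on $\bar{X}$. Multiplication by sections of $\OO(1)$ defined over $K$ is equivariant. Hence the Sen operators of the spaces $H^0(\bar{X}_C,\HH(n))$ form an endomorphism of the graded module of $\HH$, and thus define $\phi$. For large $n$ the bundle $\HH(n)$ is globally generated, which implies (2) and (3).

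The same construction gives $\phi\otimes1-1$ on $\HH\otimes\Omega^1(\log D)(-1)$. Since $\End(\HH)$ is finite dimensional, $\HH$ is a finite direct sum of generalized eigenbundles $\HH_{\lambda}$, $\lambda\in C$. By functoriality, $\theta$ maps $\HH_{\lambda}$ to $\HH_{\lambda+1}\otimes\Omega^1(\log D)(-1)$. For (1), take an eigenvalue $\lambda$ such that $\lambda+1$ is not an eigenvalue.
\end{proof}
\end{lemma}

\section{Integral frames}\label{section-frames}
In this section we show that $\HH$ has trivial reduction if the level is large. For $\delta=0$ and $N>\frac{2}{p-1}$ this is essentially contained in \cite{F}. We need the dependence on $K$, and the improvement that comes from the nilpotence of $\theta$.

\subsection{Change of charts}
Let $\mf{U}_1,\mf{U}_2$ be charts with coordinates $T_1,T_2$. Let $\mf{V}=\Spf(R')$ be a connected affine open of $\mf{U}_1\times_{\mf{X}}\mf{U}_2$ that is smooth over $\OO_K$ and does not meet $\mc{D}$. Let $W$ be an affinoid perfectoid object over $U_{1,\infty}\times_{\bar{X}_C}U_{2,\infty}$ that lies over the generic fibre of $\mf{V}$, and set $S=\hO^+(W)$.

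\begin{lemma}\label{lemma-change-of-chart}
The subrings $S[p^{\kappa}V_{T_1}]$ and $S[p^{\kappa}V_{T_2}]$ of $\OC(W)$ are equal.
\begin{proof}
Let $\Phi$ be the minimal polynomial of $\varpi$ over the Witt vectors $\OO_{K_0}$ of $k$, and set $\xi=[\varpi^{\flat}]-\varpi$. The element $\Phi([\varpi^{\flat}])$ generates the kernel of Fontaine's map $A_{\rm inf}(S)\to S$. Therefore the ring $A_K:=A_{\rm inf}(S)\otimes_{\OO_{K_0}}\OO_K$ satisfies $A_K/\xi=S$. In ${\rm gr}^1B_{\rm dR}$ we have $\Phi([\varpi^{\flat}])=\Phi'(\varpi)\xi$, while $t$ is the product of $\Phi([\varpi^{\flat}])$ with an element of valuation $\frac{1}{p-1}$. Thus $\xi/t\in C$ has valuation
\begin{equation}\label{equation-xi-over-t}
v(\xi/t)=-v(\mf{d})-\frac{1}{p-1}\geq-\kappa.
\end{equation}

Suppose first that $T_1$ and $T_2$ are units of $R'$. Then $R'$ is \'etale over $\OO_K\langle T_i^{\pm1}\rangle$ for $i=1,2$, and $u=d\log T_2/d\log T_1$ is a unit of $R'$. Since $\Theta$ kills $h:=V_{T_2}-uV_{T_1}$, we have $h\in S[1/p]$, and it suffices to show that $p^{\kappa}h\in S$. By \'etaleness, $R'\to S$ lifts uniquely to a continuous $\OO_K$-algebra homomorphism
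$$
\iota:R'\to A_K/\xi^2,\qquad \iota(T_1)=[T_1^{\flat}].
$$
We have $\OO\mathbb{B}_{\rm dR}^+=\mathbb{B}_{\rm dR}^+[[T_1-[T_1^{\flat}]]]$ on $W$ \cite[Proposition~6.10]{Sch}. Consider the map to $\mathbb{B}_{\rm dR}^+/{\rm Fil}^2$ that sends the variable to zero. It kills $tV_{T_1}$, and on $R'$ it is given by $\iota$, again by the uniqueness of liftings. Applying it to $tV_{T_2}$, we obtain
$$
th=[T_2^{\flat}]\,\iota(T_2)^{-1}-1\in\xi S,
$$
and we conclude by \eqref{equation-xi-over-t}.

If $T_i$ is not a unit of $R'$, then the chart is of type (b), so $\mc{X}$ is not smooth. As $\mf{V}$ is smooth and connected, $T_i'$ is a unit and $R'$ is \'etale over $\OO_K\langle T_i'^{\pm1}\rangle$. We have $V_{T_i}=mV_{\varpi}-V_{T_i'}$, where $V_{\varpi}=\xi/(\varpi t)$ has valuation exactly $-\kappa$. Hence we may replace $T_i$ by $T_i'$, and we are in the first case.
\end{proof}
\end{lemma}

\subsection{}\label{subsection-hypothesis}
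For an integer $w\geq0$ we set
$$
c_w:=\max\left(\{0\}\cup\{v(n!)/n\mid 1\leq n\leq w\}\right).
$$
Then $c_w=0$ for $w<p$. Since $v(n!)\leq\frac{n-1}{p-1}$, we have the strict inequality $c_w<\frac{1}{p-1}$ for every $w$.

For the rest of this section, $\rho$ is a representation of level $N$ that extends to $\pi_1(X_{K'})$, and $w$ is an integer such that
\begin{equation}\label{equation-hypothesis}
\theta^{w+1}=0\qquad\text{and}\qquad N>\kappa+c_w.
\end{equation}
Let $\tilde{X}\to\bar{X}_C$ be the Galois cover with group $\rho(\pi)$, and let $\mathbf{e}$ be the standard basis of $\LL$ on $\tilde{X}$. Its image in $\mc{L}/p^N$ is $\pi$-invariant, and is therefore a basis of $\mc{L}/p^N$ on all of $\bar{X}_C$. We write bases as row vectors.

\begin{proposition}\label{proposition-frames}
There are $\epsilon>0$ and, for every chart $\mf{U}$, a basis $\mathbf{b}$ of $\mc{L}$ on $U_{\infty}$ and a basis $\mathbf{s}$ of $\HH$ on $U$, with the following properties.
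\begin{enumerate}
\item We have $\mathbf{b}\equiv\mathbf{e}$ modulo $p^{\epsilon}$.
\item We have $\mathbf{s}=\mathbf{b}\exp(-V_TL)$, where $L\,t^{-1}d\log T$ is the matrix of $\theta$ in the basis $\mathbf{s}$.
\item For two charts with $\mf{U}_1\times_{\mf{X}}\mf{U}_2=\Spf(R_{12})$, the transition matrix from $\mathbf{s}_1$ to $\mathbf{s}_2$ lies in $1+p^{\epsilon}\Mat_r(R_{12,C})$.
\end{enumerate}
\begin{proof}
Choose $a$ with $\kappa+c_w<a<N$, and set $\epsilon=a-\kappa-c_w$. Note that $\epsilon\leq a-\frac{1}{p-1}$.

The sheaves $p^{jN}\mc{L}/p^{(j+1)N}\mc{L}$ are free over $\hO^+/p^N$. By Section \ref{fact-almost}, a section of $\mc{L}/p^{jN}$ on $U_{\infty}$ lifts to $\mc{L}/p^{(j+1)N}$ after multiplication by any positive power of $p$. Choosing these exponents with sum less than $N-a$, we see that $p^{N-a}\mathbf{e}$ lifts from $\mc{L}/p^N$ to $\mc{L}(U_{\infty})$. The lift is divisible by $p^{N-a}$ in the torsion free sheaf $\mc{L}$. The quotient $\mathbf{b}_0$ is congruent to $\mathbf{e}$ modulo $p^a$, hence it is a basis, and $\gamma(\mathbf{b}_0)=\mathbf{b}_0A_0$ with $A_0\in1+p^a\Mat_r(R_{\infty})$. By Proposition \ref{proposition-descent}, we find a basis $\mathbf{b}=\mathbf{b}_0G$ satisfying (1) and
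$$
\gamma(\mathbf{b})=\mathbf{b}A,\qquad A\in1+p^a\Mat_r(R_C).
$$

Via $\mathbf{b}$, the module $\HH(U)$ is the module $H$ of Proposition \ref{proposition-solutions}. It is finitely generated of rank $r$, so a power of $A-1$ kills a submodule of rank $r$ of $R_C[1/p]^r$. Hence $A$ is unipotent. We set $L=\log A$, which lies in $p^a\Mat_r(R_C)$ because $a>\frac{1}{p-1}$. By Proposition \ref{proposition-solutions}(2), $\mathbf{s}:=\mathbf{b}\exp(-V_TL)$ is a basis of $\HH(U)$. Applying $\Theta$ gives (2).

In particular $L^{w+1}=0$, so that
$$
\exp(\pm V_TL)=1+\sum_{n=1}^{w}\frac{(p^{-\kappa}L)^n}{n!}(\pm p^{\kappa}V_T)^n.
$$
The $n$-th coefficient has valuation at least $n(a-\kappa)-v(n!)\geq n\epsilon$. Take $\mf{V}$ and $W$ as in Lemma \ref{lemma-change-of-chart}. On $W$ we have $\mathbf{b}_2=\mathbf{b}_1B$ with $B\in1+p^{\epsilon}\Mat_r(S)$, by (1). The transition matrix is
$$
g=\exp(V_{T_1}L_1)\,B\,\exp(-V_{T_2}L_2),
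$$
and by the lemma all three factors lie in $1+p^{\epsilon}\Mat_r(S[p^{\kappa}V_{T_1}])$. But $g$ has degree zero in $V_{T_1}$, hence $g\in1+p^{\epsilon}\Mat_r(S)$. As the objects $W$ cover the generic fibre of $\mf{V}$, the entries of $p^{-\epsilon}(g-1)$ have norm at most $1$ there. The special fibre of $R_{12,C}$ is reduced, so $R_{12,C}$ is the unit ball for the supremum norm, and this norm is attained at the generic points of the special fibre. The opens $\mf{V}$ contain all of these points, which proves (3).
\end{proof}
\end{proposition}

\begin{corollary}\label{corollary-constant-reduction}
Let $1\leq d\leq r$, and let $Q$ be a non-zero endomorphism of $\bigwedge^d\HH$. After multiplying $Q$ by an element of $C^*$, its matrices in the bases $\bigwedge^d\mathbf{s}$ have entries in the rings $R_C$, and modulo $\mf{m}$ they are all equal to one non-zero matrix with entries in $\bar{k}$.
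\begin{proof}
There are finitely many charts, and the supremum norms take values in $|C|$. We can therefore scale $Q$ so that all matrices are integral and not all of them vanish modulo $\mf{m}$. By Proposition \ref{proposition-frames}(3), their reductions agree on overlaps. They descend to a matrix of functions on $\mc{X}_{\bar{k}}$, which is proper, connected and reduced.
\end{proof}
\end{corollary}

\section{Proof of the main theorem}\label{section-main}
We keep the notation of Section \ref{subsection-setup}.

\begin{proposition}\label{proposition-vanishing}
Let $\rho$ be an absolutely irreducible representation of level $N$ that extends to $\pi_1(X_{K'})$. If \eqref{equation-hypothesis} holds for some $w$, then $\theta=0$.
\begin{proof}
By Lemma \ref{lemma-Sen}(1) there is a direct summand $\mc{F}$ of the vector bundle $\HH$, of rank $d\geq1$, with $\theta(\mc{F})=0$. We will show that $d=r$.

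Apply Corollary \ref{corollary-constant-reduction} to a projector from $\bigwedge^d\HH$ onto $\det\mc{F}$. We obtain an endomorphism $Q$ with image $\det\mc{F}$, and multi-indices $I,J_0$, such that on every chart the matrix $(Q_{JI})$ of $Q$ is integral and $Q_{J_0I}$ is a unit of $R_C$. On a chart, the section
$$
q:=Q(\mathbf{s}_I)=\sum_JQ_{JI}\,\mathbf{s}_J
$$
vanishes nowhere, and thus generates $\det\mc{F}$. Being killed by $\theta$, it has degree zero in $V_T$ as a section of $\bigwedge^d\LL\otimes\OC$. Putting $V_T=0$ in Proposition \ref{proposition-frames}(2), we get
$$
q=\sum_JQ_{JI}\,\mathbf{b}_J.
$$

Now pull back to $\tilde{X}$ and write $q=\sum_Jq_J\mathbf{e}_J$. By Proposition \ref{proposition-frames}(1), the $q_J$ are sections of $\hO^+$ with $q_J\equiv Q_{JI}$ modulo $p^{\epsilon}$. In particular $q_{J_0}$ is invertible. The sections $q$ attached to different charts are proportional, so the sections $q/q_{J_0}$ glue over $\tilde{X}$. In view of \eqref{equation-constants}, the result is a constant non-zero vector $\omega\in\bigwedge^dC^r$.

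This vector spans the pullback of $\det\mc{F}$ in $\bigwedge^d\LL\otimes\hO$. Hence it satisfies the Pl\"ucker relations, and the line $C\omega$ is stable under $\pi$. It therefore corresponds to a $d$-dimensional subrepresentation of $\rho\otimes C$, and $d=r$.
\end{proof}
\end{proposition}

\begin{thm}\label{thm-main}
Let $\rho:\pi_1(X_{\bar{K}})\to\GL_r(\OO_E)$ be an arithmetic representation of level $N$. Suppose that
$$
N\geq\delta+\frac{2}{p-1},\qquad\text{or that}\qquad r\leq p\ \text{ and }\ N>\delta+\frac{1}{p-1}.
$$
Then the semisimplification of $\rho\otimes E$ factors through the specialization map $\pi_1(X_{\bar{K}})\to\pi_1(\mc{X}_{\bar{k}})$.
\begin{proof}
By Lemma \ref{lemma-extension}, we may suppose that $\rho$ is absolutely irreducible and is extended to $\pi_1(X_{K'},\bar{x})$ as in part (2) of that lemma. The image of the extension is torsion free. We may also suppose that $E$ is Galois over $\Q_p$ and contained in $K'$. Either assumption on $N$ gives \eqref{equation-hypothesis} with $w=r-1$, hence $\theta=0$ by Proposition \ref{proposition-vanishing}. Thus $\mathbf{s}=\mathbf{b}$ on every chart, and
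\begin{equation}\label{equation-trivial-Higgs}
\HH\otimes\hO=\LL\otimes_{\OO_E}\hO.
\end{equation}

We first treat the punctures. Take a chart containing a point of $D$, and write $\mathbf{s}=\mathbf{e}\,h$ on its preimage in $\tilde{X}$, with $h\in\GL_r(\hO)$. Let $\sigma\in\rho(\pi)$ fix a point $y$ of $\tilde{X}$ above the puncture. It fixes $\mathbf{s}$, and it fixes the value $h(y)\in\GL_r(C)$. Hence it fixes $\mathbf{e}$, that is, $\sigma=1$. So $\LL$ is an \'etale local system on $\bar{X}_{K'}$.

Next we show that $\phi=0$. By \eqref{equation-trivial-Higgs} and \eqref{equation-constants}, $\phi$ is given on $\tilde{X}$ by a constant matrix commuting with $\rho$, so it is a scalar. By Lemma \ref{lemma-Sen}(2), this scalar is the Sen operator of $\HH_x=\LL_{\bar{x}}\otimes_{\OO_E}C$. Its trace vanishes because $G_{K'}$ acts on $\LL_{\bar{x}}$ with trivial determinant.

By Lemma \ref{lemma-Sen}(3), the sheaf $\LL\otimes_{\OO_E}\hO$ is now generated by its sections over a non-empty Zariski open subset of $\bar{X}_{K'}$. The same arguments apply to the conjugates of $\rho$ under ${\rm Gal}(E/\Q_p)$. Taking the direct sum, we obtain the same assertion for $\LL\otimes_{\Z_p}\hO$.

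Let $\mc{Y}$ be the minimal resolution of $\mc{X}_{\OO_{K'}}$. Let $\mc{K}$ be the completion of the function field of $\mc{Y}$ at a generic point of the special fibre, and let $\mc{C}$ be a completed algebraic closure of $\mc{K}$. The field $\mc{K}$ defines a point of the adic space $\bar{X}_{K'}$ which lies in every non-empty Zariski open subset. Consequently, the representation $V$ of $G_{\mc{K}}$ defined by $\LL[1/p]$ has the property that $V\otimes_{\Q_p}\mc{C}$ admits an invariant basis.

We now use Sen's theorem, as extended by Ohkubo \cite{O} to complete discretely valued fields whose residue field has a finite $p$-basis: the Lie algebra of the image of inertia is the smallest $\Q_p$-subspace of $\End(V)$ whose $\mc{C}$-span contains the Sen operators of $V\otimes\mc{C}$. These operators vanish if there is an invariant basis. Hence the image of inertia is finite, and being torsion free it is trivial.

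We have shown that $\LL$ is unramified in codimension one on the regular scheme $\mc{Y}$. By purity of the branch locus it extends to $\mc{Y}$. The geometric fibres of $\mc{Y}\to\mc{X}_{\OO_{K'}}$ are points or chains of projective lines, so $\LL$ descends to $\mc{X}_{\OO_{K'}}$ by proper base change. Therefore $\rho$ factors through $\pi_1(\mc{X}_{\OO_{\bar{K}}})=\pi_1(\mc{X}_{\bar{k}})$.
\end{proof}
\end{thm}

\begin{corollary}\label{corollary-unipotent}
Suppose in addition that $\mc{X}_{\bar{k}}$ has no connected \'etale $\Z/p$-cover, for example that it is smooth and supersingular. Then $\rho$ is unipotent.
\begin{proof}
The image of the semisimplification is a pro-$p$ quotient of $\pi_1(\mc{X}_{\bar{k}})$, and is therefore trivial.
\end{proof}
\end{corollary}

\subsection{Sharpness}\label{subsection-sharpness}

\subsubsection{}
Let $K=\Q_p$ and $X=\PP^1\setminus\{0,1,\infty\}$, so that $\delta=0$ and $\pi_1(\mc{X}_{\bar{k}})=1$. Let $\zeta=\zeta_p$, and send the standard loops around $0$ and $1$ to
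$$
\begin{pmatrix}1&\zeta-1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1-\zeta^{-1}&1\end{pmatrix}.
$$
This representation is absolutely irreducible of level $\frac{1}{p-1}$, and the product of the two matrices has trace $\zeta+\zeta^{-1}$. An irreducible representation with values in $\SL_2$ is determined by the three local traces, so its class is fixed by $G_{\Q_p(\zeta)}$. It is arithmetic by Lemma \ref{lemma-extension}(2). Hence the strict inequality in Theorem \ref{thm-main} cannot be relaxed, for any $p$. For $p=2$ the coefficients are in $\Z_2$, so triviality modulo $4$ cannot be replaced by triviality modulo $2$. For $r>p$ and ramified coefficients, we do not know where the threshold lies between $\frac{1}{p-1}$ and $\frac{2}{p-1}$.

\subsubsection{}
The term $\delta$ cannot be omitted, even for good reduction. The Hesse pencil $x^3+y^3+z^3=3sxyz$ has constant $3$-torsion and irreducible monodromy over $\PP^1\setminus(\mu_3\cup\{\infty\})$. In the coordinate $(s-1)/(\zeta_3-1)$, this curve has good reduction over $K=\Q_3(\zeta_3)$. Here $\delta=\frac12$, so that $N=1=\delta+\frac{1}{p-1}$.

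\subsubsection{}
The representations of $\pi_1(\mc{X}_{\bar{k}})$ do occur. Let $F$ be a real quadratic field in which $p=\mf{p}\mf{q}$ splits, and take a quaternion algebra over $F$ that is split at $\mf{p}$, at $\mf{q}$, and at exactly one real place. For large $n$, the components of the Shimura curve with full level $\mf{q}^n$ have good reduction over an unramified extension of $F_{\mf{p}}=\Q_p$ \cite{Car}. The adjoint $\mf{q}$-adic local system on them is arithmetic, irreducible of rank three, and of level $n$. Thus no constant depending only on $K$ can force all arithmetic representations to be unipotent.

\section{Application to families with level structure}\label{section-application}

\subsection{}\label{subsection-bases}
For the full cohomology of a family the exceptions disappear. In this section, $X$ is either a curve as in Section \ref{subsection-setup}, or the generic fibre of $\mc{X}\setminus\mc{D}$, where $\mc{X}$ is smooth and projective over $\OO_K$ with geometrically connected fibres of any dimension, and $\mc{D}$ is a relative strict normal crossings divisor. In the second case we set $\delta=v(\mf{d})$. We make no assumption on the field of definition or on the reduction of the family itself.

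\begin{thm}\label{thm-families}
Let $f:Y\to X_{\bar{K}}$ be smooth and projective, and suppose that the monodromy representation $\rho$ on $H^i(Y_{\bar{x}},\Z_p)/{\rm torsion}$ is trivial modulo $p^N$. If $N\geq\delta+\frac{2}{p-1}$, or if $i<p$ and $N>\delta+\frac{1}{p-1}$, then $\rho$ is trivial.
\begin{proof}
Suppose that $\dim X>1$. After an unramified extension of $K$, Bertini's theorem gives a smooth complete intersection curve in the special fibre that is transversal to $\mc{D}$. Lifting its equations, we obtain a smooth curve over $\OO_K$ on which $\mc{D}$ cuts out an \'etale divisor. Its punctured geometric generic fibre has a fundamental group that surjects onto $\pi_1(X_{\bar{K}})$, by the Lefschetz theorem \cite{EK}. So we may assume that $X$ is a curve.

The family is defined over a finite extension of $K$. By the relative comparison theorem (\cite[Theorem~8.8]{Sch}, \cite[Theorem~2.1]{LZ}), we have
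$$
\HH(\rho)_{\mid X_C}\cong\bigoplus_{j=0}^iR^{i-j}f_*\Omega^j_{Y/X}\otimes C(-j),
$$
and $\theta$ is the associated graded of the Gauss--Manin connection. In particular $\theta^{i+1}=0$.

The representation $\rho\otimes\Q_p$ is semisimple \cite[4.2.6]{D}. For $E$ large enough, $\HH(\rho)$ is therefore the direct sum of the Higgs bundles of the absolutely irreducible constituents of $\rho\otimes E$. By Lemma \ref{lemma-extension}, we can apply Proposition \ref{proposition-vanishing} to each of them with $w=i$. Hence $\theta=0$, that is, the Hodge filtration is horizontal.

Choose an embedding $\bar{K}\subset\mathbb{C}$. The topological monodromy preserves the Hodge filtration, its complex conjugate, and a polarization, hence a positive definite hermitian form. As it also preserves a lattice, it is finite. The image of $\rho$ is thus finite and torsion free.
\end{proof}
\end{thm}

\begin{corollary}\label{corollary-abelian}
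Let $A$ be an abelian scheme over $X_{\bar{K}}$ such that $A[p^n]$ is constant, with $n>\delta+\frac{1}{p-1}$. Then $A$ is constant. If $\mc{X}$ is smooth and $e<p-1$, one can take $n=1$.
\begin{proof}
Theorem \ref{thm-families} applies with $i=1$, and its proof shows that the variation of Hodge structure of $A$ is constant. For $e<p-1$ we have $v(\mf{d})=1-\frac1e<1-\frac{1}{p-1}$.
\end{proof}
\end{corollary}

\begin{remark}
The Legendre family for $p=2$ and the Hesse pencil for $p=3$ show that the last assertion fails for $e=p-1$.
\end{remark}

\subsection{}
Finally, let $X$ be a curve of genus $g$ with $n$ punctures over a number field $F$, with $2g-2+n>0$. Let $b(X)$ be the product of the primes $p$ such that the pointed curve has potentially good reduction at no place of $F$ above $p$.

\begin{corollary}\label{corollary-uniform}
For all $d,g,n$ there is an explicit integer $M(d,g,n)$ with the following property. Let $X$ be as above, with $[F:\Q]\leq d$, and let $f:Y\to X_{\bar{F}}$ be smooth and projective. If the monodromy on $H^i(Y_x(\mathbb{C}),\Z)/{\rm torsion}$ is non-trivial, but trivial modulo $m$, then $m$ divides $M(d,g,n)\cdot b(X)$.
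\begin{proof}
Let $F'$ be obtained from $F$ by adjoining the punctures and the $15$-torsion of the Jacobian. Then $[F':\Q]\leq B:=d\cdot n!\cdot|\GL_{2g}(\Z/15)|$. By Raynaud's criterion \cite[IX, 4.7]{SGA7} and \cite{DM}, the pointed curve has a stable model at every place of $F'$. This model is smooth at the places of potentially good reduction. We apply Theorem \ref{thm-families} over a completion $K$ of $F'$ at a place above $p$, chosen with good reduction if possible, and obtain
$$
v(m)<\delta+\frac{2}{p-1}.
$$
We have $e\leq B$ and $v(\mf{d})\leq1-\frac1e+v(e)$ \cite[III, \S6]{Se}. Hence $v(m)\leq2+\lfloor\log_pB\rfloor$ for every $p$.

Suppose that $p>2B$. Then $v(e)=0$ and $\frac{2}{p-1}\leq\frac1e$. We get $v(m)=0$ if the model is smooth, and $v(m)\leq1$ otherwise. So we can take
$$
M(d,g,n)=\prod_{p\leq2B}p^{2+\lfloor\log_pB\rfloor}.
$$
\end{proof}
\end{corollary}

\end{document}
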